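\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cp}{c_{\parallel}}
\newcommand{\cn}{c_{\nparallel}}

\begin{document}

\title[Striation for Cahn--Hilliard with a shear]{A short proof of
striation for the 2D Cahn--Hilliard equation with a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K91, 76F25, 35B40}
\keywords{Cahn--Hilliard, shear flow, enhanced dissipation, duality}

\begin{abstract}
Feng, Feng, Mazzucato and Xu proved that, for well-prepared data, a strong
shear flow makes the solution of the Cahn--Hilliard equation on the
two-dimensional torus approach its average along the streamlines
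exponentially fast. We give a short proof of their theorem, with the same
rate and constant. It combines one energy estimate and one duality estimate
through Gr\"onwall's inequality, and needs no bootstrap argument. The proof
also gives the same rate of decay for data that are not well prepared, with
a prefactor depending on the data.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The model and prior results}
The subject of this note is the formation of stripes in a binary mixture
that is sheared while it separates into phases. We describe the mixture by
the advective Cahn--Hilliard equation (ACHE for short) on the unit torus
$\T^2=\mathbb R^2/\mathbb Z^2$:
\begin{equation}\label{eq:ache}
 \partial_t c+v(x_2)\partial_{x_1}c+\mu\nu\Delta^2c=\nu\Delta(c^3-c),
 \qquad c(0)=c_0 .
\end{equation}
Here $c$ is the concentration, $v$ is the shear profile, $\mu>0$ is the
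square of the Cahn number, and $\nu>0$ is the reciprocal of the amplitude
of the flow.

Without a flow, the equation is globally well posed \cite{ES86} and has a
global attractor \cite{NST89}. A strong flow can change the dynamics
through \emph{enhanced dissipation}: transport creates small scales, which
are then damped quickly \cite{CKRZ08,BCZ17,CDE20,Wei21}. Feng, Feng, Iyer
and Thiffeault \cite{FFIT20} showed in this way that a sufficiently mixing
flow suppresses phase separation altogether. A shear does not act on
functions of $x_2$, so it can only remove the dependence on $x_1$.
Nonlinear problems of this kind are usually treated by a bootstrap argument
for the coupled system satisfied by the $x_1$-average and the remainder;
see \cite{BH17} for the Keller--Segel equation and \cite{CDFM21} for the
Kuramoto--Sivashinsky equation.

For \eqref{eq:ache}, exponential decay of the remainder was proved by Feng,
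Feng, Mazzucato and Xu \cite{FFMX}. They differentiate the equation in each
space variable, estimate the free energy of the average, and close four
bootstrap assumptions in nine lemmas. The derivative in $x_2$ produces a
stretching term with no factor of $\nu$, which they control by assuming
that $\partial_{x_1}c_0$ is small. The same strategy has recently been
carried out for helical flows in three dimensions, again for well-prepared
data \cite{FFHMQ}.

Our proof of the theorem of \cite{FFMX} does not differentiate
\eqref{eq:ache}, and uses neither the coupled system nor the free energy.
It rests on two observations. First, the nonlinearity can slow down the
linear decay only through the quantity $\nu\int_0^t\|c\|_{L^\infty}^4\,ds$.
Second, an $L^2$ energy estimate, in which the transport term vanishes,
bounds this quantity by a constant plus $O(\nu t)$. This loss is harmless,
because the enhanced dissipation rate is much larger than $\nu$.

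The individual devices have precedents. The flow-independent $L^2$ identity
is used in \cite{FFIT20}, where the coercive term $\|c\nabla c\|_{L^2}^2$
is discarded; we keep it. Subtracting a known evolution before making an
energy estimate is a standard technique, familiar from \cite{Cal90}.
Absorbing the Laplacian in front of the nonlinearity into the dissipation
is already done in \cite[Lemma 4.3]{FFMX}. Exponentially weighted
space-time estimates for forcing in divergence form are common in
hydrodynamic stability, see for instance \cite{CLWZ20}, and Lemma
\ref{lem:dual} is an elementary estimate of that type.

\subsection{Main result}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product
and norm of $L^2(\T^2)$, and $\|\cdot\|_\infty$ for the $L^\infty$ norm.
Every $f\in L^2(\T^2)$ has the orthogonal decomposition
\[
 f=f_\parallel+f_\nparallel,\qquad
 f_\parallel(x_2):=\int_\T f(x_1,x_2)\,dx_1 .
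\]
Throughout, $m\ge2$ is an integer and $v\in C^{m+1}(\T)$ has finitely many
critical points, each of order at most $m$. This means that
$v'',\dots,v^{(m)}$ do not all vanish at any critical point. We set
\[
 H_\nu:=\mu\nu\Delta^2+v(x_2)\partial_{x_1}.
\]
The rate in the theorem is defined by the following known estimate for the
linear equation, which is also the starting point of \cite{FFMX} (see
\cite{BCZ17} and \cite[Corollary 2.3]{CDE20}, as well as
\cite{CDFM21,Wei21}). There is $\delta_0>0$, independent of $\nu$, such
that for all $0<\nu<1$, $t\ge0$ and $g\in L^2(\T^2)$,
\begin{equation}\label{eq:ED}
 \|e^{-tH_\nu}g_\nparallel\|\le5e^{-\lambda_\nu t}\|g_\nparallel\|,
 \qquad \lambda_\nu:=\delta_0\,\nu^{\frac{2m}{2m+1}} .
\end{equation}
Any $\delta_0$ for which \eqref{eq:ED} holds may be used below.

\begin{thm}\label{thm:main}
Let $c_0\in H^2(\T^2)$ have mean zero, and let $c$ be the strong solution
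of \eqref{eq:ache}. There exist an absolute constant $C_0$ and a threshold
$0<\nu_0<1$, depending only on $\mu$, $m$, $\delta_0$ and
$\|\partial_{x_2}(c_0)_\parallel\|$, such that the following statements
hold for $0<\nu<\nu_0$ and all $t\ge0$.
\begin{enumerate}[label=\rm(\roman*)]
\item With no further condition on $c_0$,
\begin{equation}\label{eq:general}
 \|\cn(t)\|\le\sqrt{50}\,\exp\big(C_0\mu^{-2}\|\cn(0)\|^4\big)\,
 e^{-\lambda_\nu t/4}\,\|\cn(0)\| .
\end{equation}
\item If $\|\partial_{x_1}(c_0)_\nparallel\|\le\min\{\lambda_\nu,1\}$, then
\begin{equation}\label{eq:main}
 \|\cn(t)\|\le20\,e^{-\lambda_\nu t/4}\,\|\cn(0)\| .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
We compare this statement with the earlier ones.
\begin{enumerate}[label=(\alph*)]
\item Part (ii) is \cite[Theorem 1.1]{FFMX}. The threshold there also
depends on $m$ and $\delta_0$, through conditions on $\nu/\lambda_\nu$.
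Ours does not involve any norm of $(c_0)_\nparallel$.

\item By part (i), smallness of the data is not needed for decay (compare
\cite[Remarks 1.2(d) and 4.10]{FFMX}). It serves only to make the prefactor
at most $20$, and the $\nu$-independent condition
$C_0\|\cn(0)\|^4\le\mu^2$ is enough for that.

\item If $\|\cn(0)\|^4$ is replaced by $\|c_0\|^4$ in the exponential in
\eqref{eq:general}, then $\nu_0$ can be chosen independent of $c_0$. Thus a
single sufficiently strong shear produces striation for all mean-zero data
in $H^2$.

\item We use the dimension through inequality \eqref{eq:agmon} below. The
argument does not cover the three-dimensional theorem of \cite{FFHMQ}.
\end{enumerate}
\end{rem}

Section \ref{sec:prelim} collects the basic facts that we need. In Section
\ref{sec:bound} we bound the time integral of $\|c\|_\infty^4$. In Section
\ref{sec:decay} we prove the duality estimate and deduce Theorem
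\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For $c_0\in H^2(\T^2)$, equation \eqref{eq:ache} has a unique strong
solution, which is global and lies in
\[
 L^2_{\rm loc}([0,\infty);H^4)\cap H^1_{\rm loc}([0,\infty);L^2)
 \subset C([0,\infty);H^2);
\]
see \cite[Proposition 2.1]{FFIT20}. The mean of $c$ is conserved, so it is
zero at all times. The linear evolutions of $H^2$ data under $H_\nu$ and
under its adjoint $H_\nu^*=\mu\nu\Delta^2-v(x_2)\partial_{x_1}$ lie in the
same class. This justifies the computations below, where differential
identities hold for almost every time.

Since the transport operator is skew-symmetric,
\begin{equation}\label{eq:skew}
 \langle H_\nu f,f\rangle=\langle H_\nu^*f,f\rangle
 =\mu\nu\|\Delta f\|^2,\qquad f\in H^4(\T^2).
\end{equation}
The orthogonal projection $f\mapsto f_\nparallel$ commutes with
$e^{-tH_\nu}$. Taking adjoints, we see that it commutes with
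$e^{-tH_\nu^*}$ and that \eqref{eq:ED} holds for $H_\nu^*$ as well.

We also use Agmon's inequality, a case of the Gagliardo--Nirenberg
inequalities: there is an absolute constant $\kappa$ such that
\begin{equation}\label{eq:agmon}
 \|f\|_\infty^2\le\kappa\|f\|\,\|\Delta f\|
 \qquad\text{for all mean-zero }f\in H^2(\T^2).
\end{equation}
The following elementary variant of Poincar\'e's inequality expresses the
coercivity of the cubic term.

\begin{lem}\label{lem:poincare}
If $f\in H^2(\T^2)$ has mean zero, then $\|f\|^2\le\|f\nabla f\|$.
\end{lem}

\begin{proof}
Let $h=f|f|$, and let $\bar h$ be its mean. For real $a$ and $b$ we have
$\frac12(a-b)^2\le\big|a|a|-b|b|\big|$. By Poincar\'e's inequality,
\begin{align*}
 \|f\|^2&=\frac12\iint\big(f(x)-f(y)\big)^2\,dx\,dy
 \le\iint|h(x)-h(y)|\,dx\,dy\\
 &\le2\|h-\bar h\|\le\frac1\pi\|\nabla h\|=\frac2\pi\|f\nabla f\|.
 \qedhere
\end{align*}
\end{proof}

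\section{A bound for the time integral of $\|c\|_\infty^4$}
\label{sec:bound}

We compare $c$ with a solution of the linear equation that depends on $x_2$
alone. In the proof of Theorem \ref{thm:main}, its initial value will be
$p_0=(c_0)_\parallel$.

\begin{lem}\label{lem:L4}
Let $p_0=p_0(x_2)\in H^2(\T)$ have mean zero, and set
$M=\|\partial_{x_2}p_0\|$. There is a constant $K$, depending only on $\mu$
and $M$, such that for all $\nu>0$ and $t\ge0$,
\begin{equation}\label{eq:L4}
 \nu\int_0^t\|c(s)\|_\infty^4\,ds
 \le\frac{4\kappa^2}{\mu}\,\|c_0-p_0\|^4+K\nu t .
\end{equation}
\end{lem}

\begin{proof}
Let $p(t)=e^{-t\mu\nu\partial_{x_2}^4}p_0$. This is a mean-zero function of
$x_2$ that solves $\partial_tp+H_\nu p=0$. Its Fourier coefficients do not
increase in modulus, so
\[
 \|p\|\le\|p\|_\infty\le\|\partial_{x_2}p\|\le M .
\]
The difference $w=c-p$ has mean zero and solves
$\partial_tw+H_\nu w=\nu\Delta(c^3-c)$. By the triangle inequality and
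\eqref{eq:agmon},
\begin{equation}\label{eq:cinf}
 \|w\|\le\|c\|+M,\qquad
 \|c\|_\infty^2\le2M^2+2\kappa\|w\|\,\|\Delta w\| .
\end{equation}
We test the equation for $w$ with $2w/\nu$, use \eqref{eq:skew}, and
integrate by parts:
\begin{align*}
 \frac1\nu\frac d{dt}\|w\|^2+2\mu\|\Delta w\|^2
 &=-6\|c\nabla c\|^2+6\langle c\nabla c,c\nabla p\rangle
   -2\langle c,\Delta w\rangle\\
 &\le-3\|c\nabla c\|^2+3M^2\|c\|_\infty^2+2\|c\|\,\|\Delta w\| .
\end{align*}
Write $r=\|c\|$. By Lemma \ref{lem:poincare}, \eqref{eq:cinf} and Young's
inequality, the right-hand side is at most
\[
 -3r^4+6M^4+2\big(3\kappa M^2(r+M)+r\big)\|\Delta w\|
 \le P(r)+\mu\|\Delta w\|^2,
\]
where $P(r):=-3r^4+6M^4+\mu^{-1}\big(3\kappa M^2(r+M)+r\big)^2$. Absorbing
the last term and multiplying by $2\|w\|^2$, we obtain
\[
 \frac1\nu\frac d{dt}\|w\|^4+2\mu\|w\|^2\|\Delta w\|^2
 \le K_1:=\sup_{r\ge0}\,2(r+M)^2\max\{P(r),0\}.
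\]
The constant $K_1$ depends only on $\mu$ and $M$, and it is finite because
$P(r)<0$ for large $r$. Integration in time gives
\[
 2\mu\nu\int_0^t\|w\|^2\|\Delta w\|^2\,ds\le\|c_0-p_0\|^4+K_1\nu t .
\]
Finally, $\|c\|_\infty^4\le8M^4+8\kappa^2\|w\|^2\|\Delta w\|^2$ by
\eqref{eq:cinf}. Hence \eqref{eq:L4} holds with
$K=8M^4+4\kappa^2K_1/\mu$.
\end{proof}

\section{Decay estimates}\label{sec:decay}

We now bring in enhanced dissipation, by testing \eqref{eq:ache} with a
solution of the adjoint linear equation. In this section $0<\nu<1$, and we
abbreviate $\lambda=\lambda_\nu$.

\begin{lem}\label{lem:dual}
The function $y(t):=e^{\lambda t}\|\cn(t)\|^2$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq:dual}
 y(t)\le50\,y(0)+\frac{26\nu}{\mu}\int_0^t
 \big(1+9\|c(s)\|_\infty^4\big)\,y(s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Fix $t>0$. We may assume that $\cn(t)\ne0$. For $0\le s\le t$, let
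\[
 \phi(s):=e^{-(t-s)H_\nu^*}\,\frac{\cn(t)}{\|\cn(t)\|}.
\]
Then $\partial_s\phi=H_\nu^*\phi$ and $\phi_\parallel=0$. Moreover,
$\|\phi(s)\|\le5e^{-\lambda(t-s)}$ by \eqref{eq:ED} for $H_\nu^*$, and
$\frac d{ds}\|\phi\|^2=2\mu\nu\|\Delta\phi\|^2$ by \eqref{eq:skew}. An
integration by parts in $s$ gives
\begin{equation}\label{eq:weighted}
 2\mu\nu\int_0^te^{\lambda(t-s)}\|\Delta\phi\|^2\,ds
 \le1+\lambda\int_0^te^{\lambda(t-s)}\|\phi\|^2\,ds\le26 .
\end{equation}

Let $N(z)=z^3-z$ and $F=N(c)-N(\cp)$. Since $N'(z)^2\le1+9z^4$ and
$\|\cp\|_\infty\le\|c\|_\infty$, the mean value theorem gives
\begin{equation}\label{eq:F}
 \|F\|^2\le\big(1+9\|c\|_\infty^4\big)\|\cn\|^2 .
\end{equation}
The function $N(\cp)$ does not depend on $x_1$, so it is orthogonal to
$\Delta\phi$. Therefore \eqref{eq:ache} yields
\[
 \frac d{ds}\langle c,\phi\rangle=\nu\langle N(c),\Delta\phi\rangle
 =\nu\langle F,\Delta\phi\rangle .
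\]
We integrate over $[0,t]$, noting that
$\langle c(t),\phi(t)\rangle=\|\cn(t)\|$ and
$\langle c_0,\phi(0)\rangle=\langle\cn(0),\phi(0)\rangle$. By the
Cauchy--Schwarz inequality and \eqref{eq:weighted},
\[
 \|\cn(t)\|\le5e^{-\lambda t}\|\cn(0)\|
 +\Big(\frac{13\nu}{\mu}\int_0^te^{-\lambda(t-s)}\|F(s)\|^2\,ds\Big)^{1/2}.
\]
Squaring, multiplying by $e^{\lambda t}$ and using \eqref{eq:F}, we arrive
at \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p_0$ and $K$ be as in Lemma \ref{lem:L4}, and set
\[
 C_0:=468\kappa^2,\qquad K_2:=26(1+9K)/\mu .
\]
Applying Gr\"onwall's inequality to \eqref{eq:dual} and then using
\eqref{eq:L4}, we find
\begin{equation}\label{eq:final}
 \|\cn(t)\|^2\le50\exp\Big(2C_0\mu^{-2}\|c_0-p_0\|^4
 +(K_2\nu-\lambda_\nu)t\Big)\|\cn(0)\|^2 .
\end{equation}
Both $\nu/\lambda_\nu$ and $\lambda_\nu$ tend to zero with $\nu$. We can
therefore choose $\nu_0\in(0,1)$, depending only on $\mu$, $m$, $\delta_0$
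and $\|\partial_{x_2}p_0\|$, so that
\[
 K_2\nu\le\lambda_\nu/2\quad\text{and}\quad C_0\lambda_\nu^4\le\mu^2
 \qquad\text{for }0<\nu<\nu_0 .
\]
Take $p_0=(c_0)_\parallel$. Then $c_0-p_0=\cn(0)$, and the square root of
\eqref{eq:final} gives \eqref{eq:general}. This proves (i).

Under the hypothesis of (ii), Poincar\'e's inequality in $x_1$ gives
$\|\cn(0)\|\le\|\partial_{x_1}\cn(0)\|\le\lambda_\nu$. The prefactor in
\eqref{eq:general} is then at most $\sqrt{50}\,e<20$, and \eqref{eq:main}
follows.
\end{proof}

Taking $p_0=0$ in the same proof establishes Remark \ref{rem:main}(c).

\end{document}
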